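\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\wH}{\mathrm H}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\bs}{\mathbf s}
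\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multiplicatively dependent vectors in complex space]
{The covering radius of multiplicatively dependent vectors in complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the power of $\log H$ that governs the largest holes among
multiplicatively dependent vectors in $\C^n$. Over the integers of an imaginary
quadratic field, the covering radius in the ball of radius $H$ is
$H/(\log H)^{\lfloor n^2/4\rfloor-1+o(1)}$. The earlier bounds had the exponent
$1/2$ on one side and an unspecified constant on the other. We also find the
exact exponent in the rate at which multiplicatively dependent vectors over any
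non-real number field become dense as their height grows. The upper bounds rest
on an inverse theorem for orthogonal lattices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Non-zero complex numbers $v_1,\dots,v_n$ are \emph{multiplicatively dependent}
if $v_1^{k_1}\cdots v_n^{k_n}=1$ for some non-zero $\bk\in\Z^n$. We call such a
$\bk$ a \emph{relation}. For $S\subseteq\C$, let $\cM_n(S)$ consist of the
vectors in $S^n$ which have a relation.

Pappalardi, Sha, Shparlinski and Stewart~\cite{PSSS} counted such vectors of
bounded height. Konyagin, Sha, Shparlinski and Stewart~\cite{KSSS} then asked
how they are placed in space. They showed that $\cM_n(K)$ is dense in $\C^n$ for
every number field $K\subset\C$ not contained in $\R$. When $K$ is imaginary
quadratic, its ring of integers $\cO_K$ is discrete, and they measured the holes
in $\cM_n(\cO_K)$ by the covering radius
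$$
\mu_n(H;\cO_K)=\sup_{\substack{\bz\in\C^n\\ \|\bz\|\le H}}\
\inf_{\bv\in\cM_n(\cO_K)}\|\bz-\bv\|,
$$
where $\|\cdot\|$ is the Euclidean norm. They proved that $\mu_2(H;\cO_K)$ has
order $H$ and that, for $n\ge3$,
\begin{equation}\label{eq:old}
\frac{H}{(\log H)^{C_0(n)}}\ll\mu_n(H;\cO_K)\ll
H\frac{\log\log H}{(\log H)^{1/2}}.
\end{equation}
The constant $C_0(n)$ comes from a theorem of Tijdeman~\cite{Tij}, and hence
from linear forms in logarithms. The construction behind the upper bound uses
only three coordinates, and \eqref{eq:old} leaves open even whether the true
exponent grows with $n$. For algebraic numbers of bounded degree and height,
Stewart~\cite{Stew} showed that holes occur close to every point whose
coordinates are of comparable size.

Here we find the exponent of $\log H$ in both settings and in every dimension.

We use $O$, $\ll$ and $\asymp$ in their usual sense. The implied constants may
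depend on $n$, on the field or set under consideration, and on parameters
declared to be fixed, such as $\eps$. We write $\wH(\alpha)$ for the absolute
multiplicative Weil height and $\ii=\sqrt{-1}$.

\subsection{Covering radius and rate of density}
Put
$$
\kappa=\left\lfloor\frac{n^2}{4}\right\rfloor,\qquad
\kappa^*=\begin{cases}(n^2-1)/4,& n\text{ odd},\\
(n^2-2)/4,& n\text{ even}.\end{cases}
$$
Our first result closes the gap between the exponents in~\eqref{eq:old}.

\begin{theorem}\label{thm:mu}
Fix $n\ge3$, $\eps>0$ and an imaginary quadratic field $K$. For all sufficiently
large $H$,
$$
\frac{H}{(\log H)^{\kappa-1}}\ll\mu_n(H;\cO_K)\ll
\frac{H}{(\log H)^{\kappa-1-\eps}}.
$$
\end{theorem}

Thus the exponents for $n=3,4,5,6,\dots$ are $1,3,5,8,\dots$.

The same method makes the density theorem of~\cite{KSSS} quantitative. For a set
$S$ of algebraic numbers, let
$$
\Delta_n(H;S)=\sup_{\substack{\bz\in\C^n\\ \|\bz\|\le1}}\
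\inf_{\substack{\bv\in\cM_n(S)\\ \wH(v_1),\dots,\wH(v_n)\le H}}\|\bz-\bv\|.
$$

\begin{theorem}\label{thm:Delta}
Fix $n\ge3$ and $\eps>0$. Let $S\subset\C$ be a set of algebraic numbers of
bounded degree which contains a non-real number field. For all sufficiently
large $H$,
$$
\frac{1}{(\log H)^{\kappa^*}}\ll\Delta_n(H;S)\ll
\frac{1}{(\log H)^{\kappa^*-\eps}}.
$$
\end{theorem}

This covers every non-real number field. It also covers the set of all algebraic
numbers of degree at most $d$, for any $d\ge2$, which is the setting
of~\cite{Stew}. For $n=2$ the exponent is $1$; see Section~\ref{sec:hyp}. We do
not remove the factor $(\log H)^\eps$ from either theorem.

\subsection{Approximation by rational hyperplanes}
The lower bounds come from explicit holes. As in~\cite{KSSS}, we use the bound
of Loxton and van der Poorten for the size of a relation, but we need no linear
forms in logarithms.

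The upper bounds are harder. For non-zero $\bk\in\Z^n$, let $\ell(\bk)$ be the
last successive minimum of the orthogonal lattice $\bk^\perp\cap\Z^n$. If
$\ell(\bk)$ is somewhat smaller than $\log H$, one can fill the subgroup defined
by $\bk$ very finely with points of height about $H$. One does so by rounding a
few generators and taking products of their powers, a device which we take
from~\cite{KSSS}. The problem is therefore to find such a subgroup near a given
point. In logarithmic coordinates, this is achieved by the following theorem of
Dirichlet type.

\begin{theorem}\label{thm:Dir}
Fix $n\ge3$ and $0<\eps<1$. Let $L$ be sufficiently large, let $1\le X\le L$,
and put
$$
\delta=\max\{XL^{-\kappa},\,X^{1/2}L^{-\kappa^*}\}.
$$
For all $\bxi,\bth\in\R^n$ with $\|\bxi\|\le X$ there is a primitive
$\bk\in\Z^n$ with
$$
\ell(\bk)\le L^{1+\eps},\qquad |\bk\cdot\bxi|\ll\delta\|\bk\|,\qquad
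\dist(\bk\cdot\bth,\Z)\ll\delta\|\bk\|.
$$
\end{theorem}

Most vectors of length about $L^{n-1}$ satisfy the first condition; see
Schmidt~\cite{Sch}. The other two conditions, however, confine $\bk$ to a very
sparse generalised arithmetic progression. We show that the first condition can
fail on a positive proportion of such a progression only for an algebraic
reason.

\begin{theorem}\label{thm:inv}
Fix $n\ge2$, $N\ge1$ and positive numbers $C,c,\eps,\eta$ with $\eps<1$. Let $L$
be sufficiently large, let $T\le L^C$, and let
\begin{equation}\label{eq:box}
\fB=[-R_1,R_1]\times\dots\times[-R_N,R_N],\qquad L^\eta\le R_i\le L^C.
\end{equation}
Let $\bk:\R^N\to\R^n$ be a linear map with integer coefficients such that
$\|\bk(\bx)\|\le T$ on $\fB$. Suppose that $\bk(\bx)\ne0$ and
$\ell(\bk(\bx))>L^{1+\eps}$ for at least $cR_1\cdots R_N$ integer points
$\bx\in\fB$.

Then, for some $2\le p\le n$, there is a non-zero homogeneous polynomial map
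$F:\R^N\to\ext^p\R^n$ of degree $O(1)$, whose coordinates lie in $\Z[\bx]$ and
have no common factor, such that
$$
\bk(\bx)\wedge F(\bx)=0\quad\text{identically}
\qquad\text{and}\qquad
\|F(\bx)\|\le TL^{1-p-\eps/4}\quad\text{on }\fB.
$$
\end{theorem}

We construct $F$ on small grids by Siegel's lemma, and then show that grids at
different scales give the same map. The use of Siegel's lemma to find algebraic
structure in a set of integer points goes back at least to Walsh's work on the
inverse sieve problem~\cite{Wal}.

\section{Preliminaries}

\subsection{Multiplicative relations}
The next bound is~\cite[Theorem~3]{LvdP}; see also~\cite[Theorem~1]{vdPL}. It is
trivial when one of the numbers is a root of unity.

\begin{lemma}\label{lem:rel}
Multiplicatively dependent algebraic numbers $\alpha_1,\dots,\alpha_m$ of degree
at most $d$ have a relation $\bk$ with
$$
|k_j|\ll\prod_{l\ne j}\max\{1,\log\wH(\alpha_l)\},\qquad j=1,\dots,m,
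$$
where the implied constant depends only on $m$ and $d$.
\end{lemma}

\subsection{Polynomials and product sets}\label{sec:poly}
Siegel's lemma~\cite[Lemma~2.9.1]{BG} states that $E$ homogeneous linear
equations in $V>E$ unknowns, with integer coefficients bounded by $B\ge1$, have
a non-zero integer solution bounded by $(VB)^{E/(V-E)}$.

Let $|P|$ be the largest absolute value of a coefficient of $P$. When the
degrees and the number of variables are bounded, $|P|$ is comparable to the
maximum modulus of $P$ on $[-1,1]^N$, and Gelfond's
inequality~\cite[Lemma~1.6.11]{BG} gives $|P_1||P_2|\ll|P_1P_2|$. Rescaling the
variables gives the following.

\begin{lemma}\label{lem:poly}
Let $P\in\Z[\bx]$ be non-zero, of bounded degree, and bounded by $h$ on the
box~\eqref{eq:box}. Then $P$ is $O(h)$ on $2\fB$, and so are its homogeneous
parts and its divisors in $\Z[\bx]$. If $x_1^{e_1}\cdots x_N^{e_N}$ divides a
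monomial occurring in $P$, then $R_1^{e_1}\cdots R_N^{e_N}\ll h$.
\end{lemma}

An \emph{$M$-product} is a set $\cT_1\times\dots\times\cT_N$ in which each
factor has $M$ elements. A polynomial of degree less than $M$ in each variable
which vanishes on an $M$-product is zero. We need the following form of a
theorem of Erd\H os~\cite[Theorem~1]{Erd}.

\begin{lemma}\label{lem:Erd}
For fixed $M,N$ there is $c'>0$ such that a subset of $\{1,\dots,Q\}^N$
containing no $M$-product has $O(Q^{N-c'})$ elements.
\end{lemma}

\subsection{Exterior algebra}
We say that a vector $\bv$ \emph{annihilates} $\alpha$ if $\bv\wedge\alpha=0$.
Two facts follow at once by expanding in a suitable basis. First, over any
field, a non-zero $p$-vector is annihilated by at most $p$ independent vectors,
and if there are $p$ of them it is a multiple of their wedge product. Secondly,
if $\bv_1,\dots,\bv_p$ are orthonormal and $\alpha\in\ext^{p-1}\R^n$, then
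\begin{equation}\label{eq:orth}
\sum_{i=1}^p\|\bv_i\wedge\alpha\|^2\ge\|\alpha\|^2.
\end{equation}
The next lemma is a case of the exactness of the Koszul complex.

\begin{lemma}\label{lem:Kos}
Let $\bk$ and $F$ be polynomial maps of degree at most $1$ with rational
coefficients, taking values in $\R^n$ and $\ext^p\R^n$ respectively. Suppose
that $\bk\wedge F=0$ and that the values of $\bk$ span a space of dimension
$w>p$. Then $F=\bk\wedge\alpha$ for a constant $\alpha\in\ext^{p-1}\Q^n$.

If moreover $\bk$ and $F$ have integer coefficients, and the values of $\bk$ at
integer points have rank at least $p$ modulo every prime, then $\alpha$ is
integral.
\end{lemma}

\begin{proof}
After homogenising and changing bases, we may assume that $F$ is linear and that
$\bk=\sum_{i\le w}x_i\be_i$. Let $d$ be exterior multiplication by $\bk$, and
let $\partial=\sum_{i\le w}\iota_i\,\partial/\partial x_i$, where $\iota_i$ is
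contraction with the $i$th dual basis vector. The operator
$\Theta=d\partial+\partial d$ commutes with $d$. It multiplies
$\bx^{\beta}\be_I$ by
$$
\beta_1+\dots+\beta_w+\#(\{1,\dots,w\}\setminus I),
$$
which is positive when $\#I\le p$. Since $\Theta F=d\partial F$, we can take
$\alpha=\Theta^{-1}\partial F$.

Suppose that a prime $q$ divides the least common denominator of $\alpha$.
Clearing this denominator gives a non-zero $(p-1)$-vector modulo $q$ which is
annihilated by $p$ independent vectors. This is impossible.
\end{proof}

\subsection{Values of linear maps on a box}

\begin{lemma}\label{lem:prim}
Let $\fB$ be as in~\eqref{eq:box}, with $L$ large.
\begin{itemize}
\item[(a)] If a real linear form takes the value $A>0$ on $\fB$, then the
proportion of integer points of $\fB$ at which its absolute value is at most
$tA$ is $O(t+L^{-\eta})$.
\item[(b)] Let $\bk_1,\dots,\bk_N\in\Z^n$ have norm $L^{O(1)}$ and rank at least
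$2$ modulo every prime. Then $\bk(\bx)=\sum x_i\bk_i$ is primitive for at least
half of the integer points of $\fB$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the $i$th coefficient is at least $A/(NR_i)$ in absolute value for some
$i$. It suffices to fix the other variables and let $x_i$ vary.

In (b), the primes $q\le(\log L)^2$ exclude a proportion at most
$(1+o(1))\sum_q q^{-2}<0.46$ of the points. Now let $q>(\log L)^2$. We may
assume that $\bk_1\wedge\bk_2\ne0$. There are $O(\log L)$ primes dividing
$\bk_1$, and each excludes a proportion $O(1/q+L^{-\eta})$. For the remaining
primes, fix $x_2,\dots,x_N$ with $\bk_1\wedge\bk(\bx)\ne0$; this discards a
proportion $O(L^{-\eta})$. A prime dividing $\bk(\bx)$ is one of the $O(\log L)$
prime divisors of the fixed vector $\bk_1\wedge\bk(\bx)$, and it confines $x_1$
to one residue class. So the large primes exclude a proportion $O(1/\log L)$ in
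all.
\end{proof}

\section{Proofs of the Results on Rational Hyperplanes}

\subsection{Proof of Theorem~\ref{thm:inv}}
Put $\gamma=\eps/(2n)$ and $\tau=\eps/(100n)$.

\subsubsection*{A gap in the successive minima}
Let $\bx$ be one of the given points, and let $\ell_1\le\dots\le\ell_{n-1}$ be
the successive minima of $\bk(\bx)^\perp\cap\Z^n$. They are at least $1$, and
their product is $O(T)$ by Minkowski's second theorem. Divide
$(L^{1+\eps/2},L^{1+\eps}]$ into $n$ intervals of the form $(Y,YL^\gamma]$, and
choose one which contains no $\ell_j$. Let $r\le n-2$ be the number of minima
not exceeding $Y$, and let $p=n-r$. For $j\le r$, let $Y_j$ be the least
integral power of $L^\tau$ with $Y_j\ge\ell_j$.

There are $O(1)$ possibilities for $Y,r,Y_1,\dots,Y_r$, so these are constant on
a set $\cD$ of $\gg R_1\cdots R_N$ of the given points. Since $p-1$ of the
minima exceed $Y$,
\begin{equation}\label{eq:prodY}
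Y_1\cdots Y_r\ll TL^{1-p-\eps/2+n\tau}.
\end{equation}
If $r=0$, we can take $F=\be_1\wedge\dots\wedge\be_n$. So assume that $r\ge1$.
For $\bx\in\cD$, the integer vectors of norm at most $YL^\gamma$ in
$\bk(\bx)^\perp$ span a space $S(\bx)$ of dimension exactly $r$.

\subsubsection*{Grids}
Let $M$ be a constant which is large in terms of $N$, $C$ and $\tau$, and let
$Q=\lceil\exp\sqrt{\log L}\,\rceil$. A \emph{step} is a vector
$$
\bs=(q^{j_1},\dots,q^{j_N}),\qquad q\le(\log L)^2\text{ prime},\quad
j_i\in\Z_{\ge0},\quad Qq^{j_i}\le R_i.
$$
There are $(\log L)^{O(1)}$ steps. Write $\bs\bz$ for the coordinatewise
product. For each step, fix a partition of $\Z^N$ into \emph{grids}
$\bg+\bs\{0,\dots,Q-1\}^N$. The grids which meet $\fB$ lie in $2\fB$, so there
are $O(R_1\cdots R_N/Q^N)$ of them for each step.

Call a grid \emph{rich} if its intersection with $\cD$ contains a $2nM$-product.
By Lemma~\ref{lem:Erd}, the proportion of points of $\cD$ lying in some grid
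which is not rich is at most $(\log L)^{O(1)}Q^{-c'}=o(1)$.

\subsubsection*{A polynomial for each rich grid}
Let $\cG=\bg+\bs\{0,\dots,Q-1\}^N$ be rich. Choose an $M$-product
$\cT\subseteq\{0,\dots,Q-1\}^N$ with $\bg+\bs\cT\subseteq\cD$. For $\bt\in\cT$,
let $\ba_{\bt,1},\dots,\ba_{\bt,r}$ be independent integer vectors in
$S(\bg+\bs\bt)$ with $\|\ba_{\bt,j}\|\le Y_j$, and put
$$
P_\bt(\bz)=\prod_{i=1}^N\ \prod_{t\in\cT_i\setminus\{t_i\}}(z_i-t).
$$
Fix $j\le r$ and consider
$$
A(\bz)=\sum_{\bt\in\cT}\sum_{l\le j}c_{\bt,l}P_\bt(\bz)\ba_{\bt,l}
$$
with unknown integers $c_{\bt,l}$. The polynomial
$\bk(\bg+\bs\bz)\cdot A(\bz)$ vanishes on $\cT$ and has degree at most $M$ in
each variable. It is therefore zero as soon as all monomials with some exponent
equal to $M$ have coefficient zero. This is a system of $E=(M+1)^N-M^N$ linear
equations in the $c_{\bt,l}$, with integer coefficients bounded by $L^{C+3}$.

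Let $\cV$ be the real span of the integer solutions bounded by $L^\tau$. As
$E/M^N\to0$ when $M\to\infty$, Siegel's lemma gives such a non-zero solution
supported on any prescribed $M^N$ unknowns. Hence $\cV$ meets every coordinate
subspace of dimension $M^N$ non-trivially, and so has codimension less than
$M^N=\#\cT$. It follows that, for some $\bt$, the projection of $\cV$ to the
coordinates $c_{\bt,1},\dots,c_{\bt,j}$ is surjective. Evaluating at $\bz=\bt$,
we see that $j$ of the maps $A$ given by these small solutions are linearly
independent over $\Q(\bz)$.

We can now choose successively $A_1,\dots,A_r$, independent over $\Q(\bz)$ and
identically orthogonal to $\bk(\bg+\bs\bz)$, such that $A_j$ has integer
coefficients bounded by $Y_jL^{2\tau}$. Define
$$
\Omega_\cG(\bg+\bs\bz)=A_1(\bz)\wedge\dots\wedge A_r(\bz).
$$
For every $\bm\in\cG$, this polynomial map has the following properties.
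\begin{itemize}
\item[(i)] It is non-zero, it has degree less than $nM$ in each variable, and
$\bk\wedge{*\Omega_\cG}=0$, where $*$ is the Hodge star.
\item[(ii)] The coefficients of $\Omega_\cG(\bm+\bs\bz)$ are integers bounded by
$TL^{1-p-\eps/3}$.
\item[(iii)] If $\bx=\bm+\bs\bz\in\cD$ with $\bz\in\Z^N\cap[-Q^2,Q^2]^N$, then
$\Omega_\cG(\bx)$ lies on the line $\ext^rS(\bx)$.
\end{itemize}
Here (i) holds by construction, and (ii) follows from~\eqref{eq:prodY} since
$Q=L^{o(1)}$. In (iii), the corresponding value of each $A_j$ is an integer
vector orthogonal to $\bk(\bx)$. Its norm is at most $YL^{4\tau}<YL^\gamma$, so
it lies in $S(\bx)$.

\subsubsection*{Comparison of scales}
For a rich grid $\cG$ of step $(1,\dots,1)$, the map $\Omega_\cG$ has
$O(Q^{N-1})$ zeros in $\cG$. We can therefore choose $\bm\in\cD$ such that every
grid containing $\bm$ is rich and $\Omega_{\cG_0}(\bm)\ne0$, where $\cG_0$ is
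the grid of step $(1,\dots,1)$ containing $\bm$. Let $\Omega$ be
$\Omega_{\cG_0}$ divided by the greatest common divisor of its coordinates in
$\Z[\bx]$. Then $0<\|\Omega(\bm)\|\ll L^C$, so some prime $q\le(\log L)^2$ does
not divide $\Omega(\bm)$. From now on we use only steps formed with this prime.

Let $\cG$ and $\cG'$ contain $\bm$, and suppose that the step of $\cG'$ is
obtained from that of $\cG$ by multiplying one entry by $q$. Property (iii)
applies to both $\Omega_\cG$ and $\Omega_{\cG'}$ at every point of
$\cG'\cap\cD$. So the $2\times2$ minors formed from their coordinates vanish on
a $2nM$-product, and hence identically. By induction, $\Omega_\cG$ is a
$\Q(\bx)$-multiple of $\Omega$ for each of these grids $\cG\ni\bm$.

Take the largest step $\bs$, so that $s_i>R_i/Q^2$ for all $i$. The coordinates
of $\Omega(\bm+\bs\bz)$ have no common factor in $\Z[\bz]$, because the
substitution is invertible over $\Z[1/q]$ and $q\nmid\Omega(\bm)$. Therefore
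$$
\Omega_\cG(\bm+\bs\bz)=g(\bz)\,\Omega(\bm+\bs\bz),\qquad 0\ne g\in\Z[\bz].
$$
By (ii) and Gelfond's inequality, $\Omega(\bm+\bs\bz)$ has coefficients
$O(TL^{1-p-\eps/3})$. The points of $\fB$ correspond to real $\bz$ with
$|z_i|\le2Q^2$, and so $\|\Omega\|\le TL^{1-p-\eps/3+o(1)}$ on $\fB$.

Finally, take the homogeneous part of highest degree of $*\Omega$, and divide it
by the greatest common divisor of its coordinates. By (i) and
Lemma~\ref{lem:poly}, the resulting map $F$ has the required properties. \qed

\subsection{An auxiliary norm}
We now work in the setting of Theorem~\ref{thm:Dir}. Note that $\delta\le1$. For
$\bx=(\bk,k_0)\in\R^n\times\R$, put $\bk(\bx)=\bk$ and
$$
f(\bx)=(f_1(\bx),f_2(\bx))=\delta^{-1}(\bk\cdot\bxi,\ \bk\cdot\bth+k_0),\qquad
\|\bx\|_*^2=\|\bk\|^2+\|f(\bx)\|^2.
$$
The kernel of the map $\bk$ is spanned by $\be=(0,\dots,0,1)$.

Write the successive minima of $\Z^{n+1}$ for this norm as
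$L^{u_1},\dots,L^{u_{n+1}}$, so that $0\le u_1\le\dots\le u_{n+1}$. A
Minkowski-reduced basis $\bb_1,\dots,\bb_{n+1}$ satisfies
\begin{equation}\label{eq:red}
\Big\|\sum x_i\bb_i\Big\|_*\asymp\max_i L^{u_i}|x_i|.
\end{equation}
Let $U_N$ be the real span of $\bb_1,\dots,\bb_N$, and let $W_N=\bk(U_N)$. We
record two facts.
\begin{itemize}
\item[(F1)] The vectors $\bk(\bb_1),\dots,\bk(\bb_N)$ have rank at least $N-1$
modulo every prime, since $\bb_1,\dots,\bb_N$ are independent modulo every
prime.
\item[(F2)] The space $Z_N=U_N\cap\ker f$ has dimension at least $N-2$, and
$\|\bx\|_*=\|\bk(\bx)\|$ on it.
\end{itemize}
Define $1=\sigma_0\le\sigma_1\le\dots\le\sigma_{n+1}\ll X/\delta$ by
$$
\sigma_N^2=1+\delta^{-2}\max\{(\bv\cdot\bxi)^2:\ \bv\in W_N,\ \|\bv\|\le1\}.
$$
If $\be\in U_N$, then $U_N\cap\Z^{n+1}=(W_N\cap\Z^n)\times\Z$. Computing the
covolume of this lattice for $\|\cdot\|_*$ gives
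$$
L^{u_1+\dots+u_N}\asymp\delta^{-1}\sigma_N\det(W_N\cap\Z^n),
$$
where the Euclidean determinant on the right is at least $1$, and equals $1$
when $N=n+1$. Since $X\delta^{-2}\le L^{2\kappa^*}$ and
$X\delta^{-1}\le L^\kappa$, we obtain
\begin{gather}
\sum_{i=1}^{n+1}u_i\le2\kappa^*+o(1),\label{eq:total}\\
\sum_{i=N+1}^{n+1}u_i+\frac{\log\sigma_N}{\log L}\le\kappa+o(1)
\qquad\text{if }\be\in U_N.\label{eq:tail}
\end{gather}

\subsection{Lower bounds for blocks of minima}
We show that if Theorem~\ref{thm:Dir} fails, then the $u_i$ are too large for
both \eqref{eq:total} and~\eqref{eq:tail} to hold. Put $\eta=\eps/20$.

\begin{lemma}\label{lem:block}
Suppose that no $\bk$ satisfies the conclusion of Theorem~\ref{thm:Dir}, with
sufficiently large implied constants. Then for each $3\le N\le n+1$ there is a
non-empty block of indices $I=\{j+1,\dots,N\}$ of one of the following types.
\begin{itemize}
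\item[(A)] $\sum_{i\in I}u_i\ge\sum_{i\in I}(i-1)+\eta$.
\item[(B)] $\sum_{i\in I}u_i\ge\sum_{i\in I}(i-1)-1+\eta$, and moreover $j=N-2$,
$\be\notin U_N$ and $\sigma_N\ge L^j\sigma_j$.
\item[(C)] $\sum_{i\in I}u_i\ge\sum_{i\in I}(i-2)+\eta$, and either
$\be\in U_j$, or $I=\{N\}$ and $\be\in U_N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w=\dim W_N$. Thus $w=N-1$ if $\be\in U_N$, and $w=N$ otherwise. If
$u_N\ge w-1+\eta$, then $\{N\}$ has type (C) or (A) respectively. So assume that
$u_N<w-1+\eta$.

Use the coordinates $\bx=\sum_{i\le N}x_i\bb_i$ on $U_N$. Put
$T=L^{w-1+2\eta}$, and let $\fB$ be the box with $R_i=TL^{-u_i}\ge L^\eta$.
By~\eqref{eq:red}, we have $\|\bx\|_*\ll T$ on $\fB$, and $\fB$ contains all
$\bx\in U_N$ with $\|\bx\|_*\le c_0T$, for a constant $c_0>0$.

By (F1), (F2) and Lemma~\ref{lem:prim}, for at least a quarter of the integer
points of $\fB$ the vector $\bk(\bx)$ is primitive and $\|\bk(\bx)\|\gg T$. Such
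a vector satisfies the last two conditions of Theorem~\ref{thm:Dir}, because
$\|f(\bx)\|\ll T$. Hence $\ell(\bk(\bx))>L^{1+\eps}$. Theorem~\ref{thm:inv} now
gives $p\ge2$ and a map $F$, homogeneous of some degree $D$, with
\begin{equation}\label{eq:F}
\bk\wedge F=0,\qquad \|F\|\ll h:=L^{w-p-3\eta}\quad\text{on }2\fB.
\end{equation}
By Lemma~\ref{lem:poly} we have $h\gg1$, so $p<w$. In particular $D\ge1$, since
$W_N$ cannot annihilate a non-zero $p$-vector. Put
$$
s=(w+p-2)/2.
$$
Lemma~\ref{lem:poly} also shows that
\begin{align}
u_i&\ge p-1+\eta&&\text{if $x_i$ occurs in $F$},\label{eq:lin}\\
u_i+u_{i'}&\ge2s+2\eta&&\text{if $x_ix_{i'}$ divides a monomial of $F$},
\label{eq:quad}
\end{align}
where $i=i'$ is allowed.

We first claim that
\begin{equation}\label{eq:claim}
\text{if $N\ge p+2$, then $D\ge2$ and $u_{p+1}\ge s+\eta$.}
\end{equation}
By~\eqref{eq:quad}, it suffices to show that $F$ has total degree at least $2$
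in $x_1,\dots,x_{p+1}$. Suppose not. By (F2), there are
$\by_1,\dots,\by_{p-1}\in Z_{p+1}$ and $\by_p\in Z_N$ whose images
$\bv_i=\bk(\by_i)$ are orthonormal. Choose an integer point $\bx_0\in\fB$ with
$$
|\bk(\bx_0)\cdot\bv_p|\gg T,\qquad F(\bx_0)\ne0,\qquad
\dim(\R\bk(\bx_0)+W_{p+1})>p.
$$
The first condition holds for a positive proportion of points by
Lemma~\ref{lem:prim}(a), since $c_0T\by_p\in\fB$. The other two fail for a
proportion $O(L^{-\eta})$, since $F\ne0$, $\dim W_{p+1}\ge p$ and $w>p$.

By Lemma~\ref{lem:Kos} and (F1), we have $F=\bk\wedge\alpha$ on
$\bx_0+U_{p+1}$, with $\alpha$ integral and non-zero. Evaluating at $\bx_0$ and
at $\bx_0+c_0T\by_i$ gives
$$
\|\bk(\bx_0)\wedge\alpha\|\ll h,\qquad
\|\bv_i\wedge\alpha\|\ll h/T\quad(i<p).
$$
The component of $\bk(\bx_0)$ orthogonal to $\bv_1,\dots,\bv_{p-1}$ has length
$\asymp T$. So the unit vector $\bv$ in its direction also satisfies
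$\|\bv\wedge\alpha\|\ll h/T$. Now \eqref{eq:orth} gives $1\ll h/T\le1/L$. This
contradiction proves~\eqref{eq:claim}.

\subsubsection*{Case 1: $\be\in U_p$}
Here $w=N-1$, so $N\ge p+2$. The mean of $i-2$ over $I=\{p+1,\dots,N\}$ is
$(N+p-3)/2=s$. By~\eqref{eq:claim}, the block $I$ has type (C).

\subsubsection*{Case 2: $\be\notin U_p$ and $D\ge2$}
We prove that
\begin{equation}\label{eq:pairs}
u_{p-1}+u_N\ge2s+2\eta,\qquad u_p+u_{N-1}\ge2s+2\eta.
\end{equation}

If the first inequality fails, then by~\eqref{eq:quad} none of
$x_1,\dots,x_{p-1}$ occurs in $F$. Differentiating $\bk\wedge F=0$ shows that
$\bk(\bb_1),\dots,\bk(\bb_{p-1})$ annihilate $F$. Therefore
$$
F(\bx)=\varphi(\bx)\,\bk(\bb_1)\wedge\dots\wedge\bk(\bb_{p-1})\wedge\bk(\bx),
\qquad\varphi\in\Q(\bx).
$$
The wedge product is a linear map of rank $w-p+1\ge2$, so two of its coordinates
are non-proportional linear forms. Hence $\varphi$ is a polynomial, of degree
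$D-1\ge1$. This is impossible, because the coordinates of $F$ have no common
factor.

If the second inequality fails, write $\bx=\by+\bx'$, where $\by\in U_p$ and
$\bx'=\sum_{i>p}x_i\bb_i$. By~\eqref{eq:quad},
$$
F(\bx)=x_N^{D-1}F_1(\by)+F_0(\bx')
$$
with $F_1$ linear. Take any rational $\bx'$ with $x_N\ne0$ and
$\bk(\bx')\notin W_p$. Lemma~\ref{lem:Kos} gives $F=\bk\wedge\alpha(\bx')$ on
$\bx'+U_p$. In particular,
$$
\bk(\by)\wedge\alpha(\bx')=x_N^{D-1}F_1(\by),\qquad\by\in U_p.
$$
As $\dim W_p=p$, a $(p-1)$-vector is determined by its products with the
elements of $W_p$. So $\alpha_0=\alpha(\bx')/x_N^{D-1}$ does not depend on
$\bx'$. The admissible $\bx'$ are Zariski dense, and thus
$F=x_N^{D-1}\,\bk\wedge\alpha_0$ identically. Again $F$ has a common factor.
This proves~\eqref{eq:pairs}.

By \eqref{eq:claim} and~\eqref{eq:pairs}, the mean of $u_i$ over
$I=\{p-1,\dots,N\}$ is at least $s+\eta$. (When $N=p+1$, the second inequality
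in~\eqref{eq:pairs} reads $u_p\ge s+\eta$.) The mean of $i-1$ over $I$ is
$(N+p-3)/2\le s$. So $I$ has type (A).

\subsubsection*{Case 3: $D=1$}
By~\eqref{eq:claim}, we have $N=p+1$. Hence $w=N$ and $\be\notin U_N$. If some
$x_i$ with $i\le N-2$ occurs in $F$, then $u_{N-2}\ge N-2+\eta$
by~\eqref{eq:lin}, and $\{N-2,N-1,N\}$ has type (A).

Otherwise, use Lemma~\ref{lem:Kos} and (F1) to write $F=\bk\wedge\alpha$, with
$\alpha$ integral and non-zero. Then $W_{N-2}$ annihilates $\alpha$, so $\alpha$
spans $\ext^{N-2}W_{N-2}$. In particular $x_{N-1}$ occurs in $F$, and
$u_N\ge u_{N-1}\ge N-2+\eta$. To see that $\{N-1,N\}$ has type (B), it remains
to bound $\sigma_N$.

Put $\Lambda=L^{N-2+\eta}$. Since $F$ is linear, \eqref{eq:F} gives
\begin{equation}\label{eq:thin}
\dist(\bk(\bx),W_{N-2})\le\|F(\bx)\|\le\Lambda^{-1}\|\bx\|_*,\qquad\bx\in U_N.
\end{equation}
Identify $U_N$ with $W_N$ by means of $\bk$, and let $\Pi$ be the plane in $W_N$
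orthogonal to $W_{N-2}$. For $\bv\in\Pi$, \eqref{eq:thin} implies that
$\|f(\bv)\|\ge\Lambda\|\bv\|/2$. So $f$ maps $\Pi$ bijectively onto $\R^2$.
Taking $\bv\in\Pi$ with $f(\bv)=(1,0)$, we get $\sigma_N\ge\Lambda/2$.

Next, let $\by\in W_{N-2}$ be a unit vector, and take $\bv\in\Pi$ with
$f(\bv)=f(\by)$. Applying~\eqref{eq:thin} to $\bv-\by$ gives
$\Lambda\|\bv\|\le1+\|\bv\|$, so $\|\bv\|\le2/\Lambda$. Therefore
$\sigma_N\ge\Lambda|f_1(\by)|/2$. Together, the two bounds give
$\sigma_N\ge\Lambda\sigma_{N-2}/3\ge L^{N-2}\sigma_{N-2}$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Dir}}
Suppose that no suitable $\bk$ exists. Starting from $N=n+1$, use
Lemma~\ref{lem:block} to remove blocks from the top of $\{1,\dots,n+1\}$ until
at most two indices remain. Count a remainder $\{1\}$ as a block of type (A),
and a remainder $\{1,2\}$ as a block of type (B). These satisfy the inequalities
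of their type with $\eta$ omitted.

Let $g$ be the number of blocks of type (B), let $t$ be the number of indices in
blocks of type (C), and let $m=\lfloor n/2\rfloor$. Summing over the blocks, we
get
$$
\sum_{i=1}^{n+1}u_i\ge\frac{n(n+1)}2-g-t+\eta.
$$
Since $2\kappa^*=n(n+1)/2-m-1$, it follows from~\eqref{eq:total} that
$g+t\ge m+2$. But $g\le m+1$, so there is a block of type (C).

Let the lowest such block begin at $j+1$, and put $\nu=n-j$. Then
$\be\in U_{j+1}$, so all blocks of type (B) lie in $\{1,\dots,j\}$. As
$t\le\nu+1$, we have
\begin{equation}\label{eq:g}
m+1-\nu\le g\le(n-\nu)/2,
\end{equation}
and in particular $\nu\ge1$. The $a$th block of type (B) from the bottom has at
least $2(a-1)$ indices below it. Hence
$$
\sigma_{j+1}\ge\sigma_j\ge L^{g(g-1)}.
$$

If $\be\in U_j$, apply~\eqref{eq:tail} with $N=j$. Otherwise the lowest block of
type (C) is $\{j+1\}$, and we apply~\eqref{eq:tail} with $N=j+1$. In both cases
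the indices above $N$ form a non-empty union of blocks of types (A) and (C).
Thus
\begin{equation}\label{eq:last}
\kappa>g(g-1)+\sum_{i=j+2}^{n+1}(i-2)=g(g-1)+\sum_{a=1}^{\nu}(n-a).
\end{equation}
Put $b=\min\{\nu,m\}$. By~\eqref{eq:g}, the right-hand side is at least
$$
(m+1-b)(m-b)+bn-\frac{b(b+1)}2=m^2+m+\frac{b(b-3)}2+(n-2m)b.
$$
For $n=2m$, this is at least $m^2+m-1\ge m^2=\kappa$. For $n=2m+1$, it is at
least $m^2+m=\kappa$. Both contradict~\eqref{eq:last}. \qed

\section{Proofs of the Bounds on the Covering Radius}

Throughout this section $H$ is large and $\cL=\log H$. The letters
$c_1,c_2,c_3$ denote small positive constants. The implied constants which
determine the choice of one of them do not depend on it.

\subsection{A hole near the identity}

\begin{lemma}\label{lem:hole}
Fix $m,d\ge1$. There is $c>0$ such that, for each large $H$, there are
$\zeta_1,\dots,\zeta_m\in\C$ with $|\zeta_j|\le1$ and with the following
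property. Let $y_1,\dots,y_m$ have degree at most $d$ and height at most $H^2$,
and suppose that
$$
y_j=\exp(\omega(\zeta_j+\rho_j)),\qquad 0<\omega\le c\cL^{-(m-1)},\qquad
|\rho_j|\le c\cL^{-\lfloor(m-1)^2/4\rfloor}.
$$
Then $y_1,\dots,y_m$ are multiplicatively independent.
\end{lemma}

\begin{proof}
Put $e_l=\max\{m-2l,0\}$, so that $\sum_{l\ge1}e_l=\lfloor(m-1)^2/4\rfloor$.
Define
$$
t_0=1,\qquad t_l=c_1\cL^{-e_l}t_{l-1},\qquad
\zeta_{2l-1}=t_{l-1},\qquad\zeta_{2l}=\ii t_{l-1},
$$
and take $c=c_1^m$.

Suppose that the $y_j$ are dependent. Let $l$ be the largest integer for which
$y_{2l-1},\dots,y_m$ are dependent. By Lemma~\ref{lem:rel}, these numbers have a
relation $\bk$ with $\|\bk\|\ll\cL^{m-1}$. Put $a=|k_{2l-1}|+|k_{2l}|$, where
$k_{m+1}=0$. By the choice of $l$, we have $a\ge1$.

The number $\omega\sum k_j(\zeta_j+\rho_j)$ lies in $2\pi\ii\Z$ and is $O(c)$,
so it is zero. It follows that $at_{l-1}\ll t_l\|\bk\|$, that is,
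\begin{equation}\label{eq:a}
a\cL^{e_l}\ll c_1\|\bk\|.
\end{equation}

On the other hand, $\|\bk\|\ll a\cL^{e_l}$. This is clear if $2l\ge m$. If
$2l<m$, put $y=y_{2l-1}^{k_{2l-1}}y_{2l}^{k_{2l}}$, which has degree at most
$d^2$ and satisfies $\log\wH(y)\ll a\cL$. Since $y_{2l+1},\dots,y_m$ are
independent, every relation among $y,y_{2l+1},\dots,y_m$ is an integer multiple
of $(1,k_{2l+1},\dots,k_m)$. So Lemma~\ref{lem:rel} gives
$|k_j|\ll a\cL^{m-2l}$ for $j>2l$. For small $c_1$ this
contradicts~\eqref{eq:a}.
\end{proof}

\subsection{Proof of the lower bound of Theorem~\ref{thm:mu}}
Apply Lemma~\ref{lem:hole} with $m=n-1$. Put $\omega=c_2\cL^{-(n-2)}$ and
$$
\bz=\frac H{2n}\left(e^{\omega\zeta_1},\dots,e^{\omega\zeta_{n-1}},1\right).
$$
Suppose that $\bv\in\cM_n(\cO_K)$ satisfies
$$
\|\bz-\bv\|\le c_3H\omega\cL^{-\lfloor(n-2)^2/4\rfloor}=c_2c_3H\cL^{1-\kappa}.
$$
Then $\wH(v_j)=|v_j|\le H$ and $\log|v_j|=\log(H/2n)+O(\omega)$. By
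Lemma~\ref{lem:rel}, there is a relation with $\|\bk\|\ll\cL^{n-1}$. Taking
absolute values in it gives
$$
\cL\,|k_1+\dots+k_n|\ll\omega\cL^{n-1}=c_2\cL.
$$
For small $c_2$, this forces $k_1+\dots+k_n=0$. So the numbers $v_j/v_n$, $j<n$,
are dependent. For small $c_3$, this contradicts Lemma~\ref{lem:hole}. \qed

\subsection{Proof of the lower bound of Theorem~\ref{thm:Delta}}
\label{sec:lowDelta}
Apply Lemma~\ref{lem:hole} with $m=n-2$. Put
$$
\beta=(c_2\cL^{-(n-1)})^{1/2},\qquad\omega=c_2\beta\cL^{-(n-2)},
$$
so that $\omega\le\beta^2$, because $n\ge3$. Let
$$
\bz=\frac1{2n}\left(e^{\omega\zeta_1},\dots,e^{\omega\zeta_{n-2}},
e^{\beta^2+\ii\beta},1\right).
$$
Note that $(3n-5)/2+\lfloor(n-3)^2/4\rfloor=\kappa^*$. Suppose that
$\bv\in\cM_n(S)$ has coordinates of height at most $H$ and satisfies
$$
\|\bz-\bv\|\le c_3\omega\cL^{-\lfloor(n-3)^2/4\rfloor}
=c_2^{3/2}c_3\cL^{-\kappa^*}.
$$
Then $\log|v_j|=-\log(2n)+O(\beta^2)$. So a relation of norm $O(\cL^{n-1})$ has
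coordinate sum $O(c_2)$, hence zero. The numbers $y_j=v_j/v_n$, $j<n$, are
therefore dependent.

By Lemma~\ref{lem:rel}, the $y_j$ have a relation $\bk$ of norm $O(\cL^{n-2})$.
Taking logarithms gives
\begin{equation}\label{eq:tilt}
k_{n-1}(\beta^2+\ii\beta)+O(c_2\beta)\in2\pi\ii\Z.
\end{equation}
The real part shows that $\beta|k_{n-1}|\ll c_2$. So the left-hand side
of~\eqref{eq:tilt} is $O(c_2)$, and it must vanish. Its imaginary part now gives
$|k_{n-1}|\ll c_2$, so $k_{n-1}=0$. Thus $y_1,\dots,y_{n-2}$ are dependent,
contrary to Lemma~\ref{lem:hole}. \qed

\subsection{Proof of the upper bound of Theorem~\ref{thm:mu}}\label{sec:upmu}
It suffices to prove the bound with $O(\eps)$ in place of $\eps$, for small
$\eps$; here the constant in $O(\eps)$ depends only on $n$. Put
$$
L=\cL^{1-\eps},\qquad A=L^{1+\eps}=\cL^{1-\eps^2}.
$$
Let $\|\bz\|\le H$. After moving $\bz$ by $O(H\cL^{-\kappa})$, we may assume
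that $H\cL^{-\kappa}\le|z_j|\le H$ for all $j$. Write
$\bz=\exp(\bxi+2\pi\ii\bth)$ coordinatewise, so that $\xi_j=\cL+O(\log\cL)$.

Apply Theorem~\ref{thm:Dir} to $\cL^{-2\eps}\bxi$ and $\bth$, with $X=L$ and
hence $\delta=L^{1-\kappa}$. The hyperplane $V=\bk^\perp$ is spanned by integer
vectors $\ba_1,\dots,\ba_{n-1}$ of norm at most $A$. Since $\bk$ is primitive,
we can change $\bth$ by an integer vector so that
$|\bk\cdot\bth|\ll\delta\|\bk\|$. Let $\bxi'$ and $\bth'$ be the orthogonal
projections of $\bxi$ and $\bth$ to $V$, and put
$\bz'=\exp(\bxi'+2\pi\ii\bth')$. Then
\begin{equation}\label{eq:zprime}
z_j'=z_j\left(1+O(\delta\cL^{2\eps})\right),\qquad j=1,\dots,n.
\end{equation}

It remains to approximate $\bz'$. Put $Y=\cL^{\eps^2/2}$, and write
$$
\bxi'/Y=\bc_0+\sum_{l=1}^{n-1}\varphi_l\ba_l,\qquad
\bc_0\in V\cap\Z^n,\quad1\le\varphi_l<2.
$$
Put $\bc_l=\bc_0+2n\ba_l$ for $1\le l<n$. Since $A=o(\cL/Y)$, every coordinate
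$c_{l,j}$ of every $\bc_l$ is $(1+o(1))\cL/Y$, and so is positive. The vectors
$\bc_0,\dots,\bc_{n-1}$ span $V$, and
$$
\bxi'/Y=\Big(1-\sum_{l=1}^{n-1}\frac{\varphi_l}{2n}\Big)\bc_0
+\sum_{l=1}^{n-1}\frac{\varphi_l}{2n}\bc_l.
$$
Hence $\bxi'+2\pi\ii\bth'=\sum_{l=0}^{n-1}w_l\bc_l$ for complex numbers $w_l$
with $\operatorname{Re}w_l\ge Y/(2n)$.

Let $\gamma_l$ be an element of $\cO_K$ nearest to $e^{w_l}$, and set
$$
v_j=\prod_{l=0}^{n-1}\gamma_l^{c_{l,j}}
=z_j'\left(1+O(\cL e^{-Y/(2n)})\right).
$$
Each $\bc_l$ is orthogonal to $\bk$, so $\bk$ is a relation and
$\bv\in\cM_n(\cO_K)$. By~\eqref{eq:zprime}, we have
$\|\bz-\bv\|\ll H\cL^{1-\kappa+O(\eps)}$. \qed

\subsection{Proof of the upper bound of Theorem~\ref{thm:Delta}}
\label{sec:upDelta}
Let $K\subseteq S$ be a non-real number field, and fix
$\vartheta\in K\setminus\R$. We may assume that $\cL^{-\kappa}\le|z_j|\le1$, so
that now $\|\bxi\|\ll\log\cL$. Proceed as in Section~\ref{sec:upmu}, but with
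$X=1$. This gives $V$, the vectors $\ba_l$, and a point $\bz'$
satisfying~\eqref{eq:zprime} with $\delta=L^{-\kappa^*}$.

Write $\bxi'=\ba_0+\sum_{l\ge1}\varphi_l\ba_l$, with $\ba_0\in V\cap\Z^n$ and
$0\le\varphi_l<1$. Then $\|\ba_0\|\ll A$, and
$$
\bxi'+2\pi\ii\bth'=\sum_{l=0}^{n-1}w_l\ba_l,\qquad0\le\operatorname{Re}w_l\le1.
$$
Put $G=\lceil\cL^{\kappa+1}\rceil$, and let $\gamma_l$ be a point of the lattice
$G^{-1}(\Z+\Z\vartheta)$ nearest to $e^{w_l}$. Then
$\log\wH(\gamma_l)\ll\log\cL$. The numbers
$$
v_j=\prod_{l=0}^{n-1}\gamma_l^{a_{l,j}}=z_j'\left(1+O(A/G)\right)
$$
lie in $K$ and have the relation $\bk$. They also satisfy
$\log\wH(v_j)\ll A\log\cL=o(\cL)$, so their heights are at most $H$. Finally,
$\|\bz-\bv\|\ll\cL^{-\kappa^*+O(\eps)}$. \qed

\section{The hypotheses of Theorem~\ref{thm:Delta}}\label{sec:hyp}

The bound on the degree cannot be dropped. Consider the numbers $\zeta2^{-t}$,
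where $\zeta$ is a root of unity and $t$ is rational with $1\le2^t\le H$. They
have height at most $H$, they are dense in the annulus $1/H\le|z|\le1$, and any
two of them are dependent. Thus $\Delta_n(H;\overline\Q)\ll1/H$.

The condition $n\ge3$ is also needed. For $n=2$ we have $\kappa^*=1/2$, whereas
$$
(\log H)^{-1}\ll\Delta_2(H;S)\ll(\log H)^{-1+\eps}.
$$
For the lower bound, take $\bz=(e^{c_2/\cL}/4,\,1/4)$. As in
Section~\ref{sec:lowDelta}, a dependent vector $\bv$ of height at most $H$
within $c_2c_3/\cL$ of $\bz$ has a relation with $k_1+k_2=0$. This gives
$|v_1|=|v_2|$, which is false for small $c_3$.

For the upper bound, let $\bxi\in\R^2$ with $\|\bxi\|\le1$. Dirichlet's theorem
gives a primitive $\bk_0$ with $\|\bk_0\|\le L$ and $|\bk_0\cdot\bxi|\ll1/L$.
Complete it to a basis $\bk_0,\bk$ of $\Z^2$ with $\|\bk\|\asymp L$. The vector
$\bk$ lies within distance $1$ of the line $\R\bk_0$, so $|\bk\cdot\bxi|\ll1$.
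Also $\ell(\bk)=\|\bk\|$. Hence the conclusion of Theorem~\ref{thm:Dir} holds
with $\delta=1/L$, and the argument of Section~\ref{sec:upDelta} applies.

\end{document}
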